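\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{theoremintro}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Theorem #1.}]\itshape}{\end{trivlist}}

\newcommand{\Tls}{\mathcal{T}_{ls}}
\newcommand{\Tqc}{\mathcal{T}_{qc}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}

\title[Local structure of the length-spectrum Teichm\"uller space]{On length-spectrum Teichm\"uller spaces that are nowhere locally bi-Lipschitz to $\ell^\infty$}
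\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite-dimensional quasiconformal Teichm\"uller space is locally bi-Lipschitz to the sequence space $\ell^\infty$. So is the length-spectrum Teichm\"uller space of an infinite-type surface with an upper-bounded pants decomposition. Alessandrini, Liu, Papadopoulos and Su asked whether $\ell^\infty$ is the local model in general. We show that it is not. If the basepoint contains large subsurfaces with relatively short boundary and relatively few short geodesics, then no nonempty open subset of its length-spectrum Teichm\"uller space is bi-Lipschitz to an open subset of $\ell^\infty$, or of any $\mathcal{L}_\infty$-space. Every surface of infinite genus carries such a basepoint. The obstruction is quantitative: near a random closed surface of genus $g$, every chart from the length-spectrum metric to the sup norm has distortion at least a constant times $\sqrt{\log g}$.
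\end{abstract}

\maketitle

\section{Introduction}

All surfaces considered here are connected and oriented, and they may have infinite topological type. We begin by recalling the two Teichm\"uller spaces involved and what is known about their local geometry.

\subsection{The two Teichm\"uller spaces}
Fix a complex structure $R$ on a surface $S$. As in \cite{ALPSS,ALPS}, every complex structure carries its intrinsic hyperbolic metric, which is the Poincar\'e metric for structures of the first kind. Let $\cS$ be the set of homotopy classes of simple closed curves that are homotopic neither to a point nor to a puncture. We call such curves essential. Write $\ell_X(\gamma)$ for the length in $X$ of the geodesic in the class $\gamma$, and put
\[
d_{ls}(X,Y)=\frac12\sup_{\gamma\in\cS}\left|\log\frac{\ell_X(\gamma)}{\ell_Y(\gamma)}\right|.
\]
The \emph{length-spectrum Teichm\"uller space} $\Tls(R)$, introduced in \cite{LP}, consists of the homotopy classes of structures $X$ with $d_{ls}(R,X)<\infty$. It is complete for $d_{ls}$ \cite{ALPS1}. It contains the \emph{quasiconformal Teichm\"uller space} $\Tqc(R)$, whose Teichm\"uller distance satisfies $d_{qc}\ge d_{ls}$.

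\subsection{The sequence space as a local model}
Fletcher \cite{Fletcher} proved that every infinite-dimensional non-reduced quasiconformal Teichm\"uller space is locally bi-Lipschitz to $\ell^\infty$. For the reduced space, Fenchel--Nielsen coordinates give such charts when $R$ has a pants decomposition whose lengths are bounded above \cite{ALPSS}.

The results known for $d_{ls}$ point the same way. For infinite-type $R$, the space $\Tls(R)$ is locally bi-Lipschitz to $\ell^\infty$ when $R$ has a pants decomposition bounded above and below \cite{ALPS2}. \v{S}ari\'c \cite{Saric} removed the lower bound, although $\Tqc(R)$ can then be nowhere dense in $\Tls(R)$ \cite{ALPS}. Kinjo \cite{Kinjo} showed that $d_{ls}$ and $d_{qc}$ are locally bi-Lipschitz equivalent on $\Tqc(R)$ when $R$ has bounded geometry.

The third question in the introduction of \cite{ALPS} asks whether $\ell^\infty$ is the local model for an arbitrary basepoint. It is phrased there in terms of local isometries. For $\Tls(R)$ we give a negative answer, even when arbitrary bi-Lipschitz maps are allowed.

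\subsection{Wide subsurfaces}
By a \emph{subsurface} we mean a compact connected $W\subset S$ with $\chi(W)<0$ whose boundary curves, if any, are essential. Let $n_R(W,T)$ be the number of simple closed geodesics of $R$ in $W$ of length at most $T$. We say that $R$ \emph{admits wide subsurfaces} if there are subsurfaces $W_k$ such that
\begin{equation}\label{eq:wide}
\lim_{k\to\infty}\frac{\ell_R(\partial W_k)+n_R(W_k,T)}{|\chi(W_k)|}=0\qquad\text{for every }T>0 .
\end{equation}
The $W_k$ then form a F\o lner sequence that converges to the hyperbolic plane in the sense of Benjamini and Schramm. Nothing is assumed about the rest of $R$.

A Banach space is an \emph{$\mathcal{L}_\infty$-space} if, for some $K$, each finite-dimensional subspace lies in one that is $K$-isomorphic to some $\ell^\infty_n$. Examples are $\ell^\infty$, $c_0$, $L^\infty$ and the spaces of continuous functions on compact sets.

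\begin{theoremintro}{\ref{thm:main}}
If $R$ admits wide subsurfaces, then no nonempty open subset of $(\Tls(R),d_{ls})$ is bi-Lipschitz equivalent to an open subset of an $\mathcal{L}_\infty$-space. In particular, $\Tls(R)$ is nowhere locally bi-Lipschitz to $\ell^\infty$.
\end{theoremintro}

For such $R$, the failure is therefore not a defect of a particular system of coordinates. The space $\Tls(R)$ is locally inequivalent to all the spaces treated by Fletcher and by \v{S}ari\'c. The hypothesis can be met in every topological type of infinite genus.

\begin{theoremintro}{\ref{thm:examples}}
Every surface of infinite genus without boundary carries a complete hyperbolic structure of the first kind that admits wide subsurfaces.
\end{theoremintro}

\subsection{Closed surfaces and the method of proof}
Theorem \ref{thm:main} comes from a quantitative statement, Theorem \ref{thm:quant}, which also applies in finite type. For a closed surface, $2d_{ls}$ is the larger of Thurston's two asymmetric distances \cite{Thurston}. The \emph{distortion} of a bi-Lipschitz map is the product of its Lipschitz constant and that of its inverse.

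\begin{theoremintro}{\ref{thm:random}}
There is a constant $c>0$ such that the following holds with Weil--Petersson probability tending to $1$ as $g\to\infty$, for a closed hyperbolic surface $X$ of genus $g$. Every bi-Lipschitz map from a $d_{ls}$-neighborhood of $X$ onto an open subset of $\ell^\infty_{6g-6}$ has distortion at least $c\sqrt{\log g}$.
\end{theoremintro}

Lipschitz maps into $\ell^\infty$ can always be extended, and we show that Lipschitz maps into $\Tls(R)$ cannot. The proof opposes two estimates for deformations localized near many points of injectivity radius at least $\rho$. In Section \ref{sec:lower} we show that the length-spectrum norm dominates an $L^1$ norm, with a constant independent of the topology. Roughly speaking, however the signs of the deformations are chosen, some simple closed curve changes by a definite proportion. In Section \ref{sec:upper} we show that for random signs any \emph{given} curve changes only by a proportion of order at most $\rho^{-1/2}$. In Section \ref{sec:structure} we see that both statements can hold only if the extension constant is of order at least $\sqrt\rho$.

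Several tools are borrowed. The Lipschitz maps are those of Thurston \cite{Thurston} and Gu\'eritaud--Kassel \cite{GK}, and the convexity of the energy goes back to Hartman \cite{Hartman}. Potentials of Codazzi tensors, and their relation to convex functions, come from \cite{OS,Mess,BS}. The last step combines a linearization argument of Lindenstrauss \cite{Lind} with an inequality of Littlewood \cite{Littlewood}. Inequalities of this kind are a classical way of distinguishing a Banach space from spaces of continuous functions; see \cite{Kislyakov}.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes universal constants, which may change from line to line. Except in Section \ref{sec:examples}, $g$ denotes the hyperbolic metric. For symmetric $2$-tensors, $|b|$ is the pointwise operator norm, $\|b\|_\infty=\sup|b|$, and $\langle b,h\rangle=\tr(bh)$. Thus $|\langle b,h\rangle|\le2|b||h|$.

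A point $X\in\Tls(R)$ is the convex core of a quotient $\HH/\Gamma$, with its non-closed boundary geodesics removed. Every quasiconformal deformation of $\Gamma$ defines another point of $\Tls(R)$. A subsurface $W$ determines a convex cocompact subgroup $\Gamma_W\subset\Gamma$. We identify $W$ with the convex core of $\widehat W=\HH/\Gamma_W$. Its area is $2\pi|\chi(W)|$, and its interior embeds in $X$.

Let $\mathcal{T}(W)$ be the Teichm\"uller space of $W$ with free boundary lengths, and let $\cS(W)\subset\cS$ be the set of classes contained in $W$. Finitely many of the functions $\log\ell(\gamma)$, $\gamma\in\cS(W)$, embed $\mathcal{T}(W)$ as a smooth submanifold of a Euclidean space (see \cite{Buser}). Let $E$ be the tangent space of $\mathcal{T}(W)$ at the structure induced by $X$. We give it the \emph{length-spectrum norm}
\[
\|v\|=\sup_{\gamma\in\cS(W)}\big|d\log\ell(\gamma)(v)\big|.
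\]

For a group $G$ of isometries of $\HH$, let $\cB(G)$ be the space of bounded $G$-invariant symmetric $2$-tensors that are traceless and divergence-free. These tensors are the real parts of bounded holomorphic quadratic differentials.

Let $h=\mathrm{Re}(q\,dz^2)\in\cB(\Gamma)$ and write $g=\sigma|dz|^2$. For small $s$, the Beltrami coefficient $s\bar q/\sigma$ defines a quasiconformal self-map of $\HH$ and a deformation of $\Gamma$. By Ahlfors' lemma \cite{Ahlfors}, the pulled-back hyperbolic metric satisfies
\begin{equation}\label{eq:ahlfors}
g_s=g+2sh+O(s^2)
\end{equation}
locally uniformly. Hence the derivative of $\log\ell(\gamma)$ at $s=0$ is the mean value
\begin{equation}\label{eq:first}
\frac1{\ell_X(\gamma)}\int_\gamma h(\dot\gamma,\dot\gamma).
\end{equation}
The same construction for $\Gamma_W$ gives a linear map $h\mapsto v(h)$ from $\cB(\Gamma_W)$ to $E$. This map is onto, because every Beltrami differential is infinitesimally equivalent to a harmonic one \cite{Ahlfors,Nag}. Note that $\cB(\Gamma)\subset\cB(\Gamma_W)$.

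\begin{lemma}\label{lem:uniform}
Let $h_1,\dots,h_N\in\cB(\Gamma)$, and let $X_t$ be the deformation defined by $\sum t_ih_i$. On some neighborhood of $0\in\RR^N$, the second derivatives of the functions $t\mapsto\log\ell_{X_t}(\gamma)$ are bounded independently of $\gamma$. The same holds with $\Gamma_W$ in place of $\Gamma$.
\end{lemma}

\begin{proof}
Extend the Beltrami coefficient of $h_i$ by reflection to a coefficient $\nu_i$ on the sphere. For $t$ in a small complex polydisc, $\sum t_i\nu_i$ defines a quasiconformal conjugate of the group. The complex length $L_\gamma(t)$ is holomorphic, has positive real part, and equals $\ell_{X_t}(\gamma)$ for real $t$. So $\log L_\gamma$ is holomorphic with imaginary part in $(-\pi/2,\pi/2)$. Its derivatives are therefore bounded on a smaller polydisc, independently of $\gamma$.
\end{proof}

The next result is due to Thurston \cite{Thurston} for closed surfaces. In general it follows from the work of Gu\'eritaud and Kassel \cite{GK}.

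\begin{lemma}\label{lem:lip}
Let $g,g'$ be convex cocompact hyperbolic metrics on $\widehat W$, and let $L\ge1$. Suppose that $\ell_g(\gamma)\le L\,\ell_{g'}(\gamma)$ for all $\gamma\in\cS(W)$. Then there is an $L$-Lipschitz map $(\widehat W,g')\to(\widehat W,g)$ homotopic to the identity.
\end{lemma}

\begin{proof}
Suppose that the least Lipschitz constant $L'$ exceeds $L$. By \cite[Theorem 1.3]{GK}, an optimal map multiplies distances by $L'$ along the leaves of a nonempty compact geodesic lamination in the convex core. A minimal sublamination is a Hausdorff limit of simple closed geodesics (see \cite{CEG}). Their length ratios tend to $L'$, a contradiction.
\end{proof}

We shall also use the operator
\[
\cH u=\nabla^2u-u\,g
\]
on functions on $\HH$, which we view as the hyperboloid in $\RR^{2,1}$. We need the following facts; see \cite{OS,BS}.
\begin{enumerate}
\item[(H1)] The equation $\cH u=0$ holds exactly when $u$ is the restriction of a linear form. In Fermi coordinates $(s,d)$ along a geodesic, these \emph{linear functions} are spanned by $e^{s}\cosh d$, $e^{-s}\cosh d$ and $\sinh d$.
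\item[(H2)] Every traceless divergence-free symmetric tensor on $\HH$ satisfies the Codazzi equation, and so equals $\cH u$ for some smooth $u$.
\item[(H3)] The inequality $\cH u\ge0$ holds exactly when the homogeneous extension of $u$ of degree one is convex. This condition is preserved by locally finite maxima, and it implies that $\cH u$ has measure coefficients.
\item[(H4)] Put $A^\dagger=(\tr A)g-A$. Then $(\cH u)^\dagger=(\Delta u-u)g-\nabla^2u$ is divergence-free, because $\operatorname{div}\nabla^2u=d\Delta u-du$.
\end{enumerate}

Finally, we introduce the invariant that will distinguish $\Tls(R)$ from $\ell^\infty$. Let $x$ be a point of a metric space $M$. The \emph{extension constant} $e(M,x)\in[0,\infty]$ is the infimum of the numbers $\lambda$ for which $x$ has a neighborhood $U$ with this property: for every finite metric space $Z$, every $L$-Lipschitz map from a subset of $Z$ to $U$ extends to a $\lambda L$-Lipschitz map $Z\to M$.

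\begin{lemma}\label{lem:ext}
Suppose that an open neighborhood of $x$ is mapped with distortion $D$ onto an open subset of a Banach space $B$. If $B$ is an $\mathcal{L}_\infty$-space, then $e(M,x)<\infty$. If $B=\ell^\infty_n$, then $e(M,x)\le D$.
\end{lemma}

\begin{proof}
Take for $U$ the preimage of a small closed ball around the image of $x$. A Lipschitz map into a ball of $\ell^\infty_n$ extends with the same constant and with values in the same ball: extend each coordinate and truncate it. In an $\mathcal{L}_\infty$-space, a finite set lies in a subspace $K$-isomorphic to some $\ell^\infty_n$. We extend within that subspace and then apply the radial retraction onto the ball, which is $2$-Lipschitz. This gives $e(M,x)\le2KD$.
\end{proof}

\section{A lower bound for the length-spectrum norm}\label{sec:lower}

This section proves Theorem \ref{thm:lower}. The constants must not depend on the topology of $W$. We first treat positive tensors.

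\begin{lemma}\label{lem:energy}
Let $A$ be a compactly supported positive semidefinite tensor on $\widehat W$ with measure coefficients, which is locally of the form $\cH u$. Then for every $h\in\cB(\Gamma_W)$,
\[
\left|\int\langle A,h\rangle\right|\le\|v(h)\|\int\tr A .
\]
\end{lemma}

\begin{proof}
The tensor $T=A^\dagger$ is positive semidefinite, and it is divergence-free by (H4). It satisfies $\tr T=\tr A$ and $\langle T,h\rangle=-\langle A,h\rangle$. Put $m=\int\tr T$.

Let $f$ be a smooth self-map of $\widehat W$ homotopic to the identity. Write $f=\exp V$, where the vector field $V$ is determined by the lift of $f$ that commutes with $\Gamma_W$. For a tangent vector $e$, the field $J(t)=d(\exp tV)(e)$ is a Jacobi field with $J(0)=e$ and $J'(0)=\nabla_eV$. Since the curvature is negative, $|J|^2$ is convex, and so
\[
|df(e)|^2\ge|e|^2+2g(\nabla_eV,e).
\]
Pair this inequality with $T$ and integrate. As $T$ is divergence-free and compactly supported, the term containing $V$ vanishes. We obtain
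\begin{equation}\label{eq:min}
\int\langle T,f^*g\rangle\ge m .
\end{equation}

Now let $g_s$ be as in \eqref{eq:ahlfors}. By Lemmas \ref{lem:uniform} and \ref{lem:lip}, there is a map $f:(\widehat W,g_s)\to(\widehat W,g)$ homotopic to the identity with Lipschitz constant at most
\[
L_s=1+|s|\,\|v(h)\|+O(s^2).
\]
After mollifying $f$ \cite{Karcher} and adding $s^2$ to $L_s$, we may assume that $f$ is smooth near the support of $T$. This is the only place where \eqref{eq:min} uses smoothness. Since $f^*g\le L_s^2g_s$ there, we get
\[
m\le L_s^2\left(m+2s\int\langle T,h\rangle+O(s^2)\right).
\]
Hence $-s\int\langle T,h\rangle\le|s|\,\|v(h)\|\,m+O(s^2)$. Let $s$ tend to $0$ from both sides.
\end{proof}

If $W$ is closed, the lemma applies to $A=g+b$ for every $b\in\cB(\Gamma_W)$ with $|b|\le1$. If $W$ has boundary, we must cut off $g+b$ without destroying its positivity. We do this by taking a maximum of potentials.

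Let $\widetilde W\subset\HH$ be the lift of $W$. Let $\Gamma^*$ be the group generated by $\Gamma_W$ and the reflections in the boundary lines of $\widetilde W$. It is discrete, and $\HH/\Gamma^*=W$.

\begin{theorem}\label{thm:lower}
There is a linear map $b\mapsto S_b$, from $\cB(\Gamma^*)$ to smooth symmetric tensors on $\widehat W$, with the following properties.
\begin{enumerate}
\item We have $S_b=b$ on $W$, $S_b=0$ at distance at least $1$ from $W$, and $|S_b|\le C\|b\|_\infty$ everywhere.
\item For every $h\in\cB(\Gamma_W)$,
\[
\left|\int_{\widehat W}\langle S_b,h\rangle\right|\le C\big(\Area(W)+\ell_X(\partial W)\big)\,\|b\|_\infty\,\|v(h)\| .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $W$ is closed, take $S_b=b$ and apply Lemma \ref{lem:energy} to $g+b/\|b\|_\infty$, noting that $\langle g,h\rangle=0$. So assume $\partial W\ne\emptyset$. For a boundary line $\beta$ of $\widetilde W$, let $d_\beta$ be the signed distance to $\beta$, positive on the side of $\widetilde W$. The half-planes $\{d_\beta<0\}$ are pairwise disjoint.

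\emph{Step 1: normalized potentials.} By (H2), choose $\varphi$ with $\cH\varphi=b$. We claim that for each $\beta$ there is a unique solution $\varphi_\beta$ of $\cH\varphi_\beta=b$ that is bounded on $\beta$ and invariant under the reflection in $\beta$.

Since $b$ is invariant under this reflection, averaging $\varphi$ with its reflection gives an invariant solution. Its restriction to $\beta$ solves $u''-u=b(\dot\beta,\dot\beta)$. This equation has exactly one bounded solution, and that solution is bounded by $\|b\|_\infty$. By (H1), we reach it by subtracting a unique combination of the functions $e^{\pm s}\cosh d_\beta$. This proves the claim.

By uniqueness, $\varphi_\beta$ is linear in $b$, and the family $(\varphi_\beta)$ is $\Gamma_W$-equivariant. Along a geodesic perpendicular to $\beta$, the function $\varphi_\beta$ satisfies $|u''-u|\le\|b\|_\infty$ and $u'(0)=0$. Therefore
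\begin{equation}\label{eq:potential}
|\varphi_\beta|\le(2\cosh d_\beta-1)\,\|b\|_\infty .
\end{equation}
Since $\nabla^2\varphi_\beta=b+\varphi_\beta g$, it also follows that $|\nabla\varphi_\beta|\le C\|b\|_\infty$ where $|d_\beta|\le1$.

\emph{Step 2: definition of $S_b$.} Fix a smooth function $\theta$ on $\RR$ that vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Let $\kappa_b=0$ on $\widetilde W$, and let $\kappa_b=\theta(-d_\beta)\varphi_\beta$ on each half-plane $\{d_\beta<0\}$. This function is smooth and $\Gamma_W$-invariant. Put
\[
S_b=b-\cH\kappa_b .
\]
This tensor is linear in $b$, and property (1) follows from Step 1. For (2) we may assume $\|b\|_\infty\le1$.

\emph{Step 3: a positive tensor.} Put
\[
\zeta_\beta=1-\varphi_\beta-3\sinh d_\beta,\qquad \eta_b=\max\Big(0,\ \sup_\beta\zeta_\beta\Big).
\]
By \eqref{eq:potential} we have $|1-\varphi_\beta|\le2\cosh d_\beta$. As $3\tanh1>2$, it follows that $\zeta_\beta<0$ where $d_\beta\ge1$, and $\zeta_\beta>0$ where $d_\beta\le-1$. So the maximum is locally finite, and $\eta_b$ is continuous and $\Gamma_W$-invariant. At a point where $d_\beta\le-1$, every other boundary line $\beta'$ has $d_{\beta'}\ge1$. Hence
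\begin{equation}\label{eq:far}
\eta_b=\zeta_\beta\quad\text{on }\{d_\beta\le-1\}.
\end{equation}

Consider the function
\[
\Phi=\varphi-1+\eta_b=\max\Big(\varphi-1,\ \sup_\beta\big(\varphi-\varphi_\beta-3\sinh d_\beta\big)\Big).
\]
We have $\cH(\varphi-1)=g+b\ge0$, and all the other entries of the maximum are linear functions. By (H3), the tensor
\[
A_b=\cH\Phi=g+b+\cH\eta_b
\]
is positive semidefinite. It is $\Gamma_W$-invariant, and by \eqref{eq:far} it vanishes on each set $\{d_\beta<-1\}$. So it descends to a compactly supported tensor on $\widehat W$.

To bound its mass, choose a cutoff $0\le\omega\le1$ on $\widehat W$ that depends only on the distance to $W$. Let it equal $1$ up to distance $3/2$ and $0$ beyond distance $2$. Since $\eta_b\ge0$,
\[
\int\tr A_b=\int\omega\tr A_b=\int2\omega+\int\eta_b(\Delta\omega-2\omega)\le\int2\omega+\int\eta_b|\Delta\omega| .
\]
On the support of $\Delta\omega$ we have $\eta_b\le C$, by \eqref{eq:potential} and \eqref{eq:far}. The $2$-neighborhood of $W$ has area $\Area(W)+\ell_X(\partial W)\sinh2$. Hence
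\begin{equation}\label{eq:mass}
\int\tr A_b\le C\big(\Area(W)+\ell_X(\partial W)\big).
\end{equation}

\emph{Step 4: conclusion.} Let $A_0$ and $\eta_0$ be the objects of Step 3 for the zero tensor. Then
\[
A_b-A_0-S_b=\cH u,\qquad u=\eta_b-\eta_0+\kappa_b .
\]
On $\{d_\beta\le-1\}$ we have $\eta_b-\eta_0=-\varphi_\beta$ and $\kappa_b=\varphi_\beta$. So $u$ has compact support in $\widehat W$. Since $h$ is traceless and divergence-free, integration by parts gives $\int\langle\cH u,h\rangle=0$. Thus
\[
\int\langle S_b,h\rangle=\int\langle A_b,h\rangle-\int\langle A_0,h\rangle .
\]
Property (2) now follows from Lemma \ref{lem:energy} and \eqref{eq:mass}.
\end{proof}

By (2), the integral $\int\langle S_b,h\rangle$ depends only on $v(h)$. Since $v$ is onto, we obtain a linear functional $\xi_b$ on $E$, which depends linearly on $b$ and satisfies
\begin{equation}\label{eq:xi}
\xi_b(v(h))=\int_{\widehat W}\langle S_b,h\rangle,\qquad \|\xi_b\|\le C\big(\Area(W)+\ell_X(\partial W)\big)\|b\|_\infty .
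\end{equation}

\section{Estimation of hyperbolic length under localized deformations}\label{sec:upper}

For $\rho\ge2$, let $W(\rho)$ be the set of points of $W$ whose open $\rho$-ball in $X$ is embedded and contained in $W$. Let $x_1,\dots,x_N$ be a maximal $1$-separated subset of $W(\rho)$. The unit balls around these points cover $W(\rho)$, and a unit ball has area less than $7/2$. So
\begin{equation}\label{eq:N}
N\ge\tfrac27\Area(W(\rho)).
\end{equation}

Choose lifts $\tilde x_i\in\widetilde W$. In a disc model centered at $\tilde x_i$, let $p_i=\mathrm{Re}(4\,dz^2)$. Then
\begin{equation}\label{eq:bump}
|p_i|(y)=(1-|z|^2)^2\le16\,e^{-2d(y,\tilde x_i)},\qquad\int_{\HH}|p_i|=4\pi,\qquad\int_{\HH}\langle p_i,p_i\rangle=\frac{8\pi}3 .
\end{equation}
We form two Poincar\'e series,
\[
h_i=\sum_{\alpha\in\Gamma}\alpha_*p_i,\qquad b_i=\sum_{\alpha\in\Gamma^*}\alpha_*p_i .
\]
For each of the groups $\Gamma$ and $\Gamma^*$, the translates of the ball $B(\tilde x_i,\rho)$ are disjoint. Thus the orbit of each $\tilde x_i$ is $2\rho$-separated, and the union of the $N$ orbits is $1$-separated.

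A $1$-separated set $Q\subset\HH$ has at most $Ce^r$ points in any ball of radius $r$. So for all $y\in\HH$ and $D\ge0$,
\begin{equation}\label{eq:sum}
\sum_{z\in Q,\ d(y,z)\ge D}e^{-2d(y,z)}\le Ce^{-D}.
\end{equation}
It follows that $h_i\in\cB(\Gamma)$ and $b_i\in\cB(\Gamma^*)$, and that at every point
\begin{equation}\label{eq:total}
\sum_i|h_i|\le C,\qquad\sum_i|b_i|\le C .
\end{equation}

For $\gamma\in\cS$, let $a_{\gamma i}$ be the derivative of $\log\ell(\gamma)$ in the direction $h_i$. The next estimate concerns all curves of $X$, including those that leave $W$.

\begin{proposition}\label{prop:square}
For every $\gamma\in\cS$ we have $\sum_ia_{\gamma i}^2\le C/\rho$.
\end{proposition}

\begin{proof}
By \eqref{eq:first} and \eqref{eq:total}, $\sum_i|a_{\gamma i}|\le C$. It is therefore enough to show that $|a_{\gamma i}|\le C/\rho$.

Let $I\subset\HH$ be a geodesic segment of length $\rho$. At most one point of the orbit $\Gamma\tilde x_i$ lies at distance less than $\rho$ from the midpoint of $I$. By \eqref{eq:bump}, this point contributes at most $16\int_\RR e^{-2|s|}ds=16$ to $\int_I|h_i|$. The other points of the orbit are at distance at least $\rho/2$ from $I$. By \eqref{eq:sum}, they contribute at most $C\rho e^{-\rho/2}$. So $\int_I|h_i|\le C$.

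Now let $I$ slide along a lift of $\gamma$ through one period, and average. We find that the mean value of $|h_i|$ on $\gamma$ is at most $C/\rho$.
\end{proof}

Write $v_i=v(h_i)\in E$ and $\xi_i=\xi_{b_i}$.

\begin{proposition}\label{prop:trace}
There is a universal constant $\rho_0\ge2$ such that, for $\rho\ge\rho_0$,
\[
\sum_i\xi_i(v_i)\ge8N-C\,\ell_X(\partial W).
\]
Moreover, for every choice of signs $\varepsilon_i=\pm1$,
\[
\Big\|\sum_i\varepsilon_i\xi_i\Big\|\le C\big(\Area(W)+\ell_X(\partial W)\big).
\]
\end{proposition}

\begin{proof}
The second inequality follows from \eqref{eq:xi} and \eqref{eq:total}, since $\xi_b$ is linear in $b$.

For the first, let $B=B(\tilde x_i,\rho)$, which we identify with its image in $W$. By \eqref{eq:sum}, both $|h_i-p_i|$ and $|b_i-p_i|$ are at most $Ce^{-\rho}$ on $B$. We also have $\Area(B)\le Ce^\rho$ and $\int_{\HH\setminus B}|p_i|\le Ce^{-\rho}$. With \eqref{eq:bump}, this gives
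\[
\int_B\langle b_i,h_i\rangle=\frac{8\pi}3+O(e^{-\rho}).
\]
Unfolding the series that defines $b_i$, we get
\[
\int_{W\setminus B}|b_i|\le\int_{\HH\setminus B}|p_i|\le Ce^{-\rho}.
\]
As $|h_i|\le C$, we conclude that $\int_W\langle b_i,h_i\rangle=8\pi/3+O(e^{-\rho})$. This is at least $8$ when $\rho$ is large.

Outside $W$, the tensors $S_{b_i}$ are supported in collars of total area $\ell_X(\partial W)\sinh1$. On these collars,
\[
\sum_i|\langle S_{b_i},h_i\rangle|\le2\max_i|S_{b_i}|\sum_i|h_i|\le C,
\]
by Theorem \ref{thm:lower}(1) and \eqref{eq:total}. Summing \eqref{eq:xi} over $i$ gives the result.
\end{proof}

\section{Local structure of the length-spectrum Teichm\"uller space}\label{sec:structure}

We keep the notation of Section \ref{sec:upper}. The first step turns the extension property into a linear statement, following Lindenstrauss \cite{Lind}.

\begin{proposition}\label{prop:linear}
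Suppose that $e(\Tls(R),X)<\lambda$. Then there are a finite set $J$, a matrix $(m_{ji})_{j\in J,\,1\le i\le N}$ and vectors $w_j\in E$ such that:
\begin{enumerate}
\item $\sum_im_{ji}^2\le C/\rho$ for every $j\in J$;
\item $v_i=\sum_jm_{ji}w_j$ for every $i$;
\item $\sum_j|\xi(w_j)|\le6\lambda\|\xi\|$ for every linear functional $\xi$ on $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the vectors $(a_{\gamma i})_i\in\RR^N$ for $\gamma\in\cS$, together with the standard basis vectors multiplied by $\rho^{-1/2}$. By Proposition \ref{prop:square}, each of them has squared Euclidean norm at most $C/\rho$. The supremum of the absolute values of the corresponding linear forms is a norm on $\RR^N$.

By compactness of its unit sphere, we can select finitely many of these vectors, including the $N$ basis vectors, that compute this norm up to a factor $2$. Take them as the rows of a matrix $\mathsf M=(m_{ji}):\RR^N\to\ell^\infty(J)$. Then (1) holds, $\mathsf M$ is injective, and
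\[
\sup_{\gamma\in\cS}\Big|\sum_ia_{\gamma i}t_i\Big|\le2\,|\mathsf Mt|_\infty\qquad(t\in\RR^N).
\]
Let $X_t$ be the deformation defined by $\sum t_ih_i$. By Lemma \ref{lem:uniform}, there is a closed cube $K$ centered at $0\in\RR^N$ such that
\begin{equation}\label{eq:Xt}
2\,d_{ls}(X_t,X_{t'})\le3\,|\mathsf M(t-t')|_\infty\qquad(t,t'\in K).
\end{equation}
Shrinking $K$, we may assume that all these $X_t$ lie in a neighborhood of $X$ that has the extension property with constant $\lambda$.

Next, choose a finite set $\mathcal F\subset\cS(W)$ so large that $\Lambda=(\log\ell(\gamma))_{\gamma\in\mathcal F}$ embeds $\mathcal{T}(W)$ as a submanifold $\Sigma\subset\ell^\infty(\mathcal F)$, and so large that
\begin{equation}\label{eq:F}
\|v\|\le2\,|d\Lambda(v)|_\infty\qquad(v\in E).
\end{equation}
We also regard $\Lambda$ as a map $\Tls(R)\to\Sigma$. As such, it is $2$-Lipschitz.

Take an increasing sequence of finite sets $Z_k\subset\ell^\infty(J)$ containing $0$. Choose them so that their union is dense in $\ell^\infty(J)$ and meets $\mathsf M(K)$ in a dense subset. Extend the map $\mathsf Mt\mapsto X_t$ from $Z_k\cap\mathsf M(K)$ to $Z_k$, and compose the extension with $\Lambda$. By \eqref{eq:Xt}, the resulting maps are $3\lambda$-Lipschitz. A diagonal argument gives a $3\lambda$-Lipschitz map
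\[
F:\ell^\infty(J)\to\overline\Sigma,\qquad F(\mathsf Mt)=\Lambda(X_t)\quad(t\in K).
\]

The maps $x\mapsto k\,(F(x/k)-F(0))$ are $3\lambda$-Lipschitz, so a subsequence converges locally uniformly to a map $F_0$. Near $\Lambda(X)$, the set $\overline\Sigma$ coincides with the submanifold $\Sigma$. Hence $F_0$ takes its values in the tangent space $d\Lambda(E)$, which we identify with $E$. By \eqref{eq:F}, the map $F_0:\ell^\infty(J)\to(E,\|\cdot\|)$ is $6\lambda$-Lipschitz. It satisfies
\[
F_0(\mathsf Mt)=\sum_it_iv_i\qquad(t\in\RR^N).
\]

Let $F_1$ be the convolution of $F_0$ with a smooth compactly supported probability density. It is smooth and $6\lambda$-Lipschitz, and $F_1-F_0$ is bounded. Let $P_r$ be the average of the derivative $DF_1(\mathsf Mt)$ over $t\in[-r,r]^N$. This linear map $\ell^\infty(J)\to E$ has norm at most $6\lambda$. Integrating in the variable $t_i$ gives $P_r(\mathsf Me_i)=v_i+O(1/r)$.

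Let $P$ be a limit point of $P_r$ as $r\to\infty$, and put $w_j=Pe_j$. The identity $P\mathsf Me_i=v_i$ is (2). The sum in (3) is the norm of the functional $\xi\circ P$ on $\ell^\infty(J)$, so (3) holds as well.
\end{proof}

\begin{theorem}\label{thm:quant}
There are universal constants $\rho_0,\delta,c>0$ with the following property. Let $R$ be of finite or infinite type, let $X\in\Tls(R)$, and let $\rho\ge\rho_0$. Suppose that $X$ has a subsurface $W$ with
\[
\ell_X(\partial W)\le\delta\Area(W)\qquad\text{and}\qquad\Area(W(\rho))\ge\tfrac12\Area(W).
\]
Then $e(\Tls(R),X)\ge c\sqrt\rho$.
\end{theorem}

\begin{proof}
By \eqref{eq:N} we have $N\ge\Area(W)/7$. If $\delta\le1$ is small enough, Proposition \ref{prop:trace} therefore gives
\[
\sum_i\xi_i(v_i)\ge\Area(W),\qquad\|\xi_\varepsilon\|\le C\Area(W),
\]
where $\xi_\varepsilon=\sum_i\varepsilon_i\xi_i$ and $\varepsilon$ is any choice of signs.

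Let $\lambda>e(\Tls(R),X)$, and apply Proposition \ref{prop:linear}. By (2), (1) and the Cauchy--Schwarz inequality,
\[
\Area(W)\le\sum_j\sum_im_{ji}\,\xi_i(w_j)\le\frac C{\sqrt\rho}\sum_j\Big(\sum_i\xi_i(w_j)^2\Big)^{1/2}.
\]
Let $\mathbb E$ denote the average over all choices of signs. Khintchine's inequality states that $(\sum c_i^2)^{1/2}\le\sqrt3\,\mathbb E|\sum\varepsilon_ic_i|$ for all real numbers $c_i$. Together with (3), it gives
\[
\sum_j\Big(\sum_i\xi_i(w_j)^2\Big)^{1/2}\le\sqrt3\;\mathbb E\sum_j|\xi_\varepsilon(w_j)|\le C\lambda\Area(W).
\]
Combining the last two displays, we obtain $\sqrt\rho\le C\lambda$.
\end{proof}

To apply this theorem at every point of $\Tls(R)$, we express its hypothesis in terms of lengths of simple closed curves. The computation is the one used in \cite{Mirzakhani,Monk} for closed surfaces.

\begin{lemma}\label{lem:area}
We have $\Area(W\setminus W(\rho))\le\big(\ell_X(\partial W)+4\,n_X(W,2\rho)\big)\sinh\rho$.
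\end{lemma}

\begin{proof}
The points of $W$ at distance less than $\rho$ from $\partial W$ have area at most $\ell_X(\partial W)\sinh\rho$.

At any other point $x\notin W(\rho)$, a shortest geodesic loop has length less than $2\rho$. This loop is simple and lies in $W$. It is thus freely homotopic to a simple closed geodesic in $W$ of some length $l<2\rho$. In the annular cover associated with this geodesic, $x$ has a lift whose distance $r$ to the core satisfies $\cosh r\,\sinh(l/2)<\sinh\rho$. The set of points of the annulus that satisfy this inequality has area at most $2l\sinh\rho/\sinh(l/2)\le4\sinh\rho$.
\end{proof}

\begin{theorem}\label{thm:main}
If $R$ admits wide subsurfaces, then $e(\Tls(R),X)=\infty$ for every $X\in\Tls(R)$. Consequently, no nonempty open subset of $(\Tls(R),d_{ls})$ is bi-Lipschitz equivalent to an open subset of an $\mathcal{L}_\infty$-space.
\end{theorem}

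\begin{proof}
Let $W_k$ satisfy \eqref{eq:wide}, and put $L=e^{2d_{ls}(R,X)}$. Then
\[
\ell_X(\partial W_k)\le L\,\ell_R(\partial W_k),\qquad n_X(W_k,T)\le n_R(W_k,LT).
\]
So \eqref{eq:wide} also holds for $X$. Fix $\rho\ge\rho_0$. Since $\Area(W_k)=2\pi|\chi(W_k)|$, Lemma \ref{lem:area} shows that $W_k$ satisfies the hypotheses of Theorem \ref{thm:quant} for large $k$. Thus $e(\Tls(R),X)\ge c\sqrt\rho$ for every $\rho\ge\rho_0$. The last assertion follows from Lemma \ref{lem:ext}.
\end{proof}

\begin{remark}
The only maps extended in the proof of Proposition \ref{prop:linear} take their values in the family $X_t$. So Theorem \ref{thm:quant} remains true if $\Tls(R)$ is replaced by any subset that contains this family. Suppose that $R$ is of the first kind and admits wide subsurfaces. Then the last assertion of Theorem \ref{thm:main} also holds for $(\Tqc(R),d_{ls})$. It holds for the completion of this space too, because every nonempty open subset of the completion meets $\Tqc(R)$.
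\end{remark}

\section{Examples}\label{sec:examples}

In this section the letter $g$ denotes a genus.

\begin{theorem}\label{thm:examples}
Every surface $S$ of infinite genus without boundary carries a complete hyperbolic structure of the first kind that admits wide subsurfaces.
\end{theorem}

\begin{proof}
Surface groups are residually finite, so a closed hyperbolic surface has finite covers $M_k$ whose systoles tend to infinity. Their genera $g_k$ also tend to infinity. A shortest closed geodesic of $M_k$ is simple. Its length is at most $2\log(4g_k)$, by comparing the area of an embedded ball with that of $M_k$.

Cut $M_k$ along this geodesic, and let $W_k$ be a component of largest area. Then
\[
|\chi(W_k)|\ge g_k-1,\qquad\ell(\partial W_k)\le4\log(4g_k).
\]
For fixed $T$ and large $k$, the surface $W_k$ contains no closed geodesic of length at most $T$. So \eqref{eq:wide} holds in any surface that contains isometric copies of the $W_k$.

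Attach to $W_k$ a hyperbolic pair of pants if it has two boundary components, and a two-holed torus if it has one. We do this so as to obtain a surface $V_k$ with a single geodesic boundary component, of length $1$. Since $S$ has infinite genus, it contains a locally finite family of disjoint subsurfaces homeomorphic to the $V_k$. Give them the metrics of the $V_k$. Decompose the rest of $S$ into pairs of pants, possibly with cusps, and give all their boundary curves length $1$.

The curves of length $1$ have disjoint collars of a fixed width. A path of finite length crosses only finitely many of these collars, so it meets only finitely many pieces. The metric is therefore complete. It is of the first kind, because $S$ is a union of geodesic pairs of pants.
\end{proof}

There is also a criterion that does not refer to subsurfaces.

\begin{corollary}
Let $R$ be a complete hyperbolic surface of infinite type, of the first kind and without cusps. Suppose that $R$ has finitely many simple closed geodesics below each length, and that the bottom of the spectrum of its Laplacian is $0$. Then $\Tls(R)$ is nowhere locally bi-Lipschitz to $\ell^\infty$.
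\end{corollary}

\begin{proof}
By Cheeger's inequality, $R$ satisfies no linear isoperimetric inequality. Fern\'andez and Rodr\'{\i}guez \cite{FR} showed that such an inequality holds as soon as it holds for finitely connected domains bounded by simple closed geodesics. So there are subsurfaces $W_k$ with $\ell_R(\partial W_k)/\Area(W_k)\to0$. Their boundaries are nonempty and the systole of $R$ is positive, so $\Area(W_k)\to\infty$. Since $n_R(W_k,T)$ is bounded for fixed $T$, condition \eqref{eq:wide} holds, and Theorem \ref{thm:main} applies.
\end{proof}

We turn to closed surfaces.

\begin{theorem}\label{thm:random}
There is a constant $c>0$ such that the following holds with Weil--Petersson probability tending to $1$ as $g\to\infty$, for a closed hyperbolic surface $X$ of genus $g$. Every bi-Lipschitz map from a $d_{ls}$-neighborhood of $X$ onto an open subset of $\ell^\infty_{6g-6}$ has distortion at least $c\sqrt{\log g}$.
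\end{theorem}

\begin{proof}
With probability tending to $1$, the points of injectivity radius less than $\frac16\log g$ make up a proportion $O(g^{-1/3})$ of the area of $X$. This estimate is in Monk \cite[Section 1]{Monk}, following Mirzakhani \cite{Mirzakhani}. Apply Theorem \ref{thm:quant} with $W=X$ and $\rho=\frac16\log g$, and then Lemma \ref{lem:ext}.
\end{proof}

Theorem \ref{thm:main} excludes $\ell^\infty$ as a general local model, but it does not supply another one. It also gives no information on the topology of $\Tls(R)$. We leave these points open.

\begin{question}
Suppose that $R$ admits wide subsurfaces. Is $\Tls(R)$ locally bi-Lipschitz to some Banach space? Is it connected?
\end{question}

\end{document}
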